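\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\rr}{\mathrm}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}

\begin{document}

\title{A Short Proof of the Secret-Key Capacity Formula for Degraded Compound Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Secret-Key generation from a compound source, one protocol has to be reliable and secure for every distribution in a given family. Tavangaran, Boche, and Schaefer found a single-letter formula for the one-way Secret-Key capacity when the family is degraded, possibly infinite, and has finitely many marginals at the transmitter. In this work, their theorem is proved with one random table and one averaging step. The table is tested on the polynomially many joint types instead of on the source states, so no finite approximation of the source is needed. The protocol is deterministic, and its error probability and security index decay exponentially, uniformly in the state. The same argument extends the formula to infinitely many marginals, provided that the family is replaced by its closure.
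\end{abstract}

\section{Introduction}

Information theoretic security makes no assumption on the computing power of an eavesdropper, but it often requires a shared Secret-Key (SK). Maurer~\cite{mau} and Ahlswede and Csisz\'ar~\cite{ahl} showed how two terminals can obtain such a key from correlated observations and public communication when the source distribution is known.

For a compound source, only a family of possible distributions is known. Tavangaran, Boche, and Schaefer determined the one-way SK capacity of a degraded compound source with arbitrarily many states and finitely many marginal states~\cite[Theorem 3]{tbs}. Their proof first treats finite families by a hypothesis test, a typicality code, and a separate key extractor. It then approximates an infinite family by a finite one that grows with the block length, and transfers reliability and secrecy back by continuity estimates. Infinite families were studied further in~\cite{tspb} under a communication constraint. Boche and Jan{\ss}en~\cite{bj} treated quantum sources, also by approximation, under a regularity condition. Recent quantum results include universal key distillation for a known marginal~\cite{wmt}, and universal compression and randomness extraction as separate tasks~\cite{bl}.

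In this work, \cite[Theorem 3]{tbs} is proved directly. Given the joint type of all observations, a memoryless source is uniform on the type class, whatever its state. It is therefore enough to find a code that works on polynomially many uniform distributions. On each of them, reliability and secrecy both follow by counting collisions in a random table. This removes the finite-state coding theorem, the approximation, and the error analysis of the hypothesis test. The security index is bounded directly, without passing through the variational distance. Beyond elementary entropy inequalities, only the counting bounds for types and Hoeffding's inequality are quoted.

The tools are known, and the contribution is their arrangement. The closest earlier arguments are the following two. Tyagi and Watanabe~\cite{tw} reveal the joint type to the eavesdropper and hash on each type class, in an interactive protocol with a public random seed. Muramatsu and Miyake~\cite[Section VII]{mm} give a universal one-way scheme with a fixed communication rate, designed from bounds on $H(X|Y)$ and $H(X|Z)$. Here there is no seed, and the communication rate follows the transmitter's type, which the capacity formula requires. Type-dependent encoding appears in~\cite{dw}. Minimum entropy decoding and the selection of one code for all types go back to Csisz\'ar and K\"orner~\cite{csi,ck}. The collision bound for secrecy is that of Bennett, Brassard, Cr\'epeau, and Maurer~\cite{bbcm}, and the converse is the argument of~\cite{ahl}.

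Section~\ref{sec_mod} fixes the model and Section~\ref{sec_cap} states the results. Section~\ref{sec_prf} contains the proofs, and Section~\ref{sec_con} closes with a summary.

\emph{Notation:}
The alphabets $\cc{X},\cc{Y},\cc{Z}$ are finite, $\log$ has base 2, and $\|\cdot\|$ is the 1-norm. For a Probability Distribution (PD) $\rr{Q}$ on $\cc{X}\times\cc{Y}\times\cc{Z}$, its marginals are written $\rr{Q}_X,\rr{Q}_{XY},\ldots$ and its conditional entropies $H_{\rr{Q}}(X|Y)$ and $H_{\rr{Q}}(X|Z)$. The type of a sequence, or of a tuple of sequences, is its empirical PD. The symbol $H(x^n|w^n)$ stands for the conditional entropy of the type of $(x^n,w^n)$. Throughout,
\[
d:=|\cc{X}||\cc{Y}||\cc{Z}|,\qquad N:=(n+1)^d.
\]

\section{SK Generation Model}\label{sec_mod}

The model is that of~\cite{tbs} with unconstrained communication. A compound source is a non-empty family $\mathfrak{S}=\{\rr{P}_s\}_{s\in\cc{S}}$ of PDs on $\cc{X}\times\cc{Y}\times\cc{Z}$, and $(X_s,Y_s,Z_s)$ has PD $\rr{P}_s$. In state $s$, Alice, Bob, and Eve observe the components $X^n$, $Y^n$, and $Z^n$ of $n$ independent samples from $\rr{P}_s$. The set $\hat{\cc{S}}$ indexes the distinct marginals $\rr{P}_{X_s}$, and $\cc{I}(\hat{s})$ is the set of states with marginal $\rr{P}_{X_{\hat{s}}}$.

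\begin{defn}
A protocol consists of three deterministic maps, none of which depends on the state. They give Alice's public message $F=f(X^n)$, her key $K_{\rr{A}}=\kappa(X^n)$, and Bob's key $K_{\rr{B}}=\psi(F,Y^n)$. Both keys lie in a finite set $\cc{K}$. The security index of the protocol is
\begin{align*}
S(K_{\rr{A}}|Z^n,F)&:=\log|\cc{K}|-H(K_{\rr{A}})+I(K_{\rr{A}};Z^n,F)\\
&\phantom{:}=\log|\cc{K}|-H(K_{\rr{A}}|Z^n,F).
\end{align*}
\end{defn}

\begin{defn}
A rate $R\geq0$ is achievable if, for each $\delta>0$ and all large $n$, some protocol has $\frac1n\log|\cc{K}|>R-\delta$ and satisfies
\begin{equation}\label{eqn_ach}
\Pr(K_{\rr{A}}\neq K_{\rr{B}})<\delta,\qquad S(K_{\rr{A}}|Z^n,F)<\delta
\end{equation}
in every state $s\in\cc{S}$. The supremum of these rates is the SK capacity $C_{\rr{sk}}(\mathfrak{S})$.
\end{defn}

A constant key shows that the rate $0$ is always achievable.

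\begin{defn}\label{def_deg}
A pair $(\rr{P},\rr{P}')$ of PDs on $\cc{X}\times\cc{Y}\times\cc{Z}$ is degraded if there is a Markov chain $X-Y-Z$ in which $(X,Y)$ has PD $\rr{P}_{XY}$ and $(X,Z)$ has PD $\rr{P}'_{XZ}$.
\end{defn}

The hypothesis $X_{\hat{s}}-Y_r-Z_t$ of~\cite{tbs} says that the pair $(\rr{P}_r,\rr{P}_t)$ is degraded.

\section{SK Capacity Results}\label{sec_cap}

The first statement is the main theorem of~\cite{tbs}.

\begin{thm}\label{thm_main}
Let $\cc{S}$ be arbitrary and $\hat{\cc{S}}$ finite. Suppose that $(\rr{P}_r,\rr{P}_t)$ is degraded for all $\hat{s}\in\hat{\cc{S}}$ and $r,t\in\cc{I}(\hat{s})$. Then $C_{\rr{sk}}(\mathfrak{S})$ equals
\begin{equation}\label{eqn_cap}
C:=\min_{\hat{s}\in\hat{\cc{S}}}\Big\{\inf_{r\in\cc{I}(\hat{s})}I(X_{\hat{s}};Y_r)-\sup_{t\in\cc{I}(\hat{s})}I(X_{\hat{s}};Z_t)\Big\}.
\end{equation}
\end{thm}

\emph{Proof sketch:}
The terms $H(X_{\hat{s}})$ cancel in~\eqref{eqn_cap}, so that
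\begin{equation}\label{eqn_gap}
C=\inf_{r,t:\,\rr{P}_{X_r}=\rr{P}_{X_t}}\big\{H(X_t|Z_t)-H(X_r|Y_r)\big\}.
\end{equation}
Alice labels $X^n$ with $k$ random key bits and $m$ random public bits, where $m$ depends on the type of $X^n$. On a joint type, Bob can decode if $m$ exceeds $nH(X|Y)$, and the key is secure if $k+m$ stays below $nH(X|Z)$. By~\eqref{eqn_gap}, there is room for both on all likely types when $k\leq nR$ and $R<C$. A sum over the types selects one labeling for all of them. \qed

The finiteness of $\hat{\cc{S}}$ enters the proof in only one line, which gives the following by-product. It is not needed for Theorem~\ref{thm_main}.

\begin{thm}\label{thm_cl}
Let $\mathfrak{S}$ be any compound source, and let
\[
C^*:=\min\big\{H_{\rr{P}'}(X|Z)-H_{\rr{P}}(X|Y)\big\},
\]
where $\rr{P}$ and $\rr{P}'$ range over the closure of $\{\rr{P}_s:s\in\cc{S}\}$ subject to $\rr{P}_X=\rr{P}'_X$. Then $C_{\rr{sk}}(\mathfrak{S})\geq C^*$. Equality holds if some minimizing pair is degraded.
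\end{thm}

\section{Proofs}\label{sec_prf}

Subsection~\ref{ssc_pre} lists the quoted facts. Subsection~\ref{ssc_cod} constructs a protocol without reference to any source, and Subsection~\ref{ssc_mai} chooses its parameters and proves the converse.

\subsection{Preliminaries}\label{ssc_pre}

Let $\cc{W}$ be $\cc{Y}$ or $\cc{Z}$, and fix $w^n\in\cc{W}^n$. A \emph{shell} of $w^n$ is a class of the partition of $\cc{X}^n$ according to the type of $(x^n,w^n)$. From now on, $T$ denotes the type of $(X^n,Y^n,Z^n)$.

\begin{lem}\label{lem_typ}
The following statements hold for all $n$.
\begin{enumerate}
\item There are at most $N$ joint types on $\cc{X}\times\cc{Y}\times\cc{Z}$, and $w^n$ has at most $N$ shells \cite[Lemma 2.2]{ck}.
\item The shell $\cc{A}$ of $w^n$ that contains $x^n$ satisfies \cite[Lemma 2.5]{ck}
\[
N^{-1}2^{nH(x^n|w^n)}\leq|\cc{A}|\leq2^{nH(x^n|w^n)}.
\]
\item For $n$ independent samples from any PD $\rr{P}$ and any $\eta>0$, Hoeffding's inequality~\cite{hoe}, applied to each of the $d$ entries of $T$, gives
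\[
\Pr\big(\|T-\rr{P}\|>\eta\big)\leq2d\,\rr{e}^{-2n\eta^2/d^2}.
\]
\end{enumerate}
\end{lem}

\subsection{Random Coding and Security Lemma}\label{ssc_cod}

\begin{lem}\label{lem_cod}
Fix $n\geq1$, an integer $k\geq0$, and $\epsilon>0$. Let $m$ assign a non-negative integer to each type on $\cc{X}$. Call a joint type $\rr{Q}$ \emph{good} if
\begin{equation}\label{eqn_good}
nH_{\rr{Q}}(X|Y)+n\epsilon\leq m(\rr{Q}_X)\leq nH_{\rr{Q}}(X|Z)-k-n\epsilon.
\end{equation}
There is one protocol with $\cc{K}=\{0,1\}^k$ such that, for every memoryless source on $\cc{X}\times\cc{Y}\times\cc{Z}$,
\[
\Pr(K_{\rr{A}}\neq K_{\rr{B}})\leq\theta+\beta,\qquad
S(K_{\rr{A}}|Z^n,F)\leq\theta+k\beta,
\]
where $\theta:=3N^22^{-n\epsilon}$ and $\beta:=\Pr(T\text{ is not good})$.
\end{lem}

\begin{proof}
For each $x^n$, draw a $k$-bit string $\kappa(x^n)$ and an $m(\rr{p})$-bit string $f(x^n)$, where $\rr{p}$ is the type of $x^n$. All bits are uniform and independent, and $\bb{E}$ denotes the mean over this table. Among the sequences $\tilde{x}^n$ with $f(\tilde{x}^n)=F$, Bob takes one that minimizes $H(\tilde{x}^n|Y^n)$, breaking ties in a fixed order. He outputs $K_{\rr{B}}=\kappa(\tilde{x}^n)$.

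A memoryless source gives equal probability to triples of the same type. Conditioning on $T=\rr{Q}$ therefore means that $(X^n,Y^n,Z^n)$ is uniform on the triples of type $\rr{Q}$. With this meaning, the numbers
\begin{align*}
e_{\rr{Q}}&:=\Pr(K_{\rr{A}}\neq K_{\rr{B}}\,|\,T=\rr{Q})\in[0,1],\\
\sigma_{\rr{Q}}&:=k-H(K_{\rr{A}}|Z^n,F,T=\rr{Q})\in[0,k]
\end{align*}
are defined for every joint type. They depend on the table, but not on the source. In the next two steps, $\rr{Q}$ is good and $m:=m(\rr{Q}_X)$.

\emph{Reliability.}
Fix a triple $(x^n,y^n,z^n)$ of type $\rr{Q}$. Bob can err only if $f(\tilde{x}^n)=f(x^n)$ for some $\tilde{x}^n\neq x^n$ with $H(\tilde{x}^n|y^n)\leq H_{\rr{Q}}(X|Y)$. By Lemma~\ref{lem_typ}, there are at most $N2^{nH_{\rr{Q}}(X|Y)}$ such candidates. Each collides with $x^n$ with probability at most $2^{-m}$. The left inequality in~\eqref{eqn_good} gives
\begin{equation}\label{eqn_rel}
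\bb{E}[e_{\rr{Q}}]\leq N2^{-n\epsilon}.
\end{equation}

\emph{Secrecy.}
Given $T=\rr{Q}$ and $Z^n=z^n$, the sequence $X^n$ is uniform on a shell $\cc{A}$ of $z^n$, because the coordinate permutations that fix $z^n$ act transitively on that shell. All members of $\cc{A}$ have type $\rr{Q}_X$. Hence $(\kappa,f)$ maps them independently and uniformly into a set of size $L:=2^{k+m}$. Lemma~\ref{lem_typ} and the right inequality in~\eqref{eqn_good} give $L/|\cc{A}|\leq N2^{-n\epsilon}$.

Let $\mu$ be the conditional PD of $(K_{\rr{A}},F)$ for a given table. The sum $\sum_v\mu(v)^2$ is the probability that two independent uniform members of $\cc{A}$ have the same image, so
\[
\bb{E}\Big[\sum_v\mu(v)^2\Big]\leq\frac{1}{|\cc{A}|}+\frac1L.
\]
Since $F$ has $m$ bits and $\ln u\leq u-1$,
\begin{align*}
k-H(K_{\rr{A}}|&Z^n=z^n,F,T=\rr{Q})\leq k+m-H(\mu)\\
&=\sum_v\mu(v)\log\big(L\mu(v)\big)\\
&\leq\Big(L\sum_v\mu(v)^2-1\Big)\log\rr{e}.
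\end{align*}
The last expression has mean at most $2L/|\cc{A}|$. Averaging over $z^n$, whose PD does not depend on the table, yields
\begin{equation}\label{eqn_sec}
\bb{E}[\sigma_{\rr{Q}}]\leq2N2^{-n\epsilon}.
\end{equation}

\emph{Choice of the table.}
There are at most $N$ good types. By~\eqref{eqn_rel} and~\eqref{eqn_sec}, some table satisfies
\[
\sum_{\rr{Q}\text{ good}}(e_{\rr{Q}}+\sigma_{\rr{Q}})\leq\theta.
\]
Fix this table. For every memoryless source,
\begin{align*}
\Pr(K_{\rr{A}}\neq K_{\rr{B}})&=\sum_{\rr{Q}}\Pr(T=\rr{Q})\,e_{\rr{Q}}\leq\theta+\beta,\\
S(K_{\rr{A}}|Z^n,F)&\leq k-H(K_{\rr{A}}|Z^n,F,T)\\
&=\sum_{\rr{Q}}\Pr(T=\rr{Q})\,\sigma_{\rr{Q}}\leq\theta+k\beta.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Main Results}\label{ssc_mai}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For the direct part, we may assume $C>0$. Let $R,\epsilon>0$ satisfy $R+5\epsilon<C$. Choose $\eta>0$ so small that:
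\begin{enumerate}
\item[(i)] $H_{\rr{Q}}(X|Y)$ and $H_{\rr{Q}}(X|Z)$ change by at most $\epsilon$ when $\rr{Q}$ moves by at most $\eta$ in the 1-norm;
\item[(ii)] if $r,t\in\cc{S}$ and $\|\rr{P}_{X_r}-\rr{P}_{X_t}\|\leq2\eta$, then
\[
H(X_r|Y_r)\leq H(X_t|Z_t)-R-5\epsilon.
\]
\end{enumerate}
Property (i) is uniform continuity on the simplex. Property (ii) follows from~\eqref{eqn_gap} once the finitely many marginals are more than $2\eta$ apart.

For $n\geq1/\epsilon$, apply Lemma~\ref{lem_cod} with $k:=\lfloor nR\rfloor$ and $m(\rr{p}):=\lceil n(a(\rr{p})+2\epsilon)\rceil$, where
\[
a(\rr{p}):=\sup\big\{H(X_r|Y_r):r\in\cc{S},\ \|\rr{P}_{X_r}-\rr{p}\|\leq\eta\big\}
\]
and $\sup\emptyset:=0$.

Let $s\in\cc{S}$, and let $\rr{Q}$ be a joint type with $\|\rr{Q}-\rr{P}_s\|\leq\eta$. Then $s$ is admissible in the supremum defining $a(\rr{Q}_X)$, and every admissible $r$ has $\|\rr{P}_{X_r}-\rr{P}_{X_s}\|\leq2\eta$. By (ii),
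\[
H(X_s|Y_s)\leq a(\rr{Q}_X)\leq H(X_s|Z_s)-R-5\epsilon,
\]
and then by (i),
\[
H_{\rr{Q}}(X|Y)-\epsilon\leq a(\rr{Q}_X)\leq H_{\rr{Q}}(X|Z)-R-4\epsilon.
\]
Add $2\epsilon$ and multiply by $n$. Rounding up costs at most $1\leq n\epsilon$, so~\eqref{eqn_good} holds and $\rr{Q}$ is good.

Lemma~\ref{lem_typ} now gives $\beta\leq2d\,\rr{e}^{-2n\eta^2/d^2}$ in every state. Both bounds of Lemma~\ref{lem_cod} thus decay exponentially, uniformly in $s$, while $k/n\to R$. Every $R\in(0,C)$ is therefore achievable.

For the converse, take a protocol that satisfies~\eqref{eqn_ach} with $\delta<1$, and two states $r,t$ with the same marginal. Run the protocol on $n$ independent copies of the chain $X-Y-Z$ that Definition~\ref{def_deg} provides for $(\rr{P}_r,\rr{P}_t)$. The error probability depends only on the PD of $(X,Y)$, so it is the same as in state $r$. The security index depends only on the PD of $(X,Z)$, so it is the same as in state $t$. Both are thus at most $\delta$. With Fano's inequality,
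\begin{align*}
(1-\delta)\log|\cc{K}|&-1-\delta\\
&\leq H(K_{\rr{A}}|Z^n,F)-H(K_{\rr{A}}|Y^n,Z^n,F)\\
&=I(K_{\rr{A}};Y^n|Z^n,F)\leq I(X^n;Y^n|Z^n)\\
&=n\big[H(X_t|Z_t)-H(X_r|Y_r)\big].
\end{align*}
The second inequality holds because $(K_{\rr{A}},F)$ is a function of $X^n$. The last equality uses $H(X|Y,Z)=H(X|Y)$. Divide by $n$, let $n\to\infty$ and then $\delta\to0$, and take the infimum over $r,t$. By~\eqref{eqn_gap}, no achievable rate exceeds $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cl}]
The minimum $C^*$ exists by compactness. Let $R,\epsilon>0$ satisfy $R+5\epsilon<C^*$. If (ii) failed for every $\eta>0$, a convergent sequence of violating pairs would have a limit $(\rr{P},\rr{P}')$ in the closure with $\rr{P}_X=\rr{P}'_X$ and
\[
H_{\rr{P}'}(X|Z)-H_{\rr{P}}(X|Y)\leq R+5\epsilon<C^*.
\]
This is impossible. So (ii) holds for small $\eta$, and the direct part above applies unchanged.

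For a fixed protocol, the error probability and the security index are continuous in the source PD. Under~\eqref{eqn_ach}, both are therefore at most $\delta$ on the closure. The converse above, applied to a degraded minimizing pair, gives $C_{\rr{sk}}(\mathfrak{S})\leq C^*$.
\end{proof}

\section{Conclusion}\label{sec_con}

The capacity formula of~\cite{tbs} was derived from a single coding lemma in which the compound source does not appear. The family of states only determines how many public bits Alice sends for each type of her observation. Its cardinality plays no role, since the code is selected on joint types. Degradedness is needed only in the converse, and the finiteness of the marginal set only to separate the marginals.

\end{document}
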